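\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,microtype}
\usepackage[letterpaper,hmargin=1.25in,vmargin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\fB}{\mathfrak B}

\title{Reciprocal Partitions in Dense Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

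\begin{document}
\begin{abstract}
Let \(G(n)\) be the number of partitions of \(n\) into distinct parts whose reciprocals sum to \(1\). Graham proved that \(G(n)>0\) for \(n>77\). We prove colouring, density and counting forms of his theorem. In any finite colouring of the positive integers, every large square has such a partition in one colour, and the restriction to squares is necessary in a congruence sense. With parts from any set of positive lower density, the integers having such a partition contain an infinite arithmetic progression. Moreover \(\log G(n)\sim C\sqrt n\), where \(C\approx1.75\). All three results extend to sums of polynomial values. They follow from a local limit theorem for simultaneous sums of positive and negative powers over subsets of an arbitrary dense set of integers, valid once a small proportion of the set is discarded. The qualitative unit fraction theorems of Croot and Bloom are also consequences.
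\end{abstract}
\maketitle

\section{Introduction}
Fix an integer-valued polynomial \(f\) of degree \(d\ge1\) with leading
coefficient \(c_f>0\). For a set \(\cA\) of positive integers and a
rational \(\alpha>0\), let \(G_\cA(\alpha,n)\) count the finite sets
\(B\subset\cA\) with
\begin{equation}\label{eq:system}
 \sum_{a\in B}\frac1a=\alpha,\qquad \sum_{a\in B}f(a)=n .
\end{equation}
Write \(G(n)\) when \(f(x)=x\), \(\alpha=1\) and all parts are allowed.
For example, \(11=2+3+6\) and \(64=3+4+5+8+20+24\) are counted.
Graham \cite{graham} proved that \(G(n)>0\) for \(n>77\).
For the first equation alone with \(\alpha=1\), Croot \cite{croot} found a
monochromatic solution in every finite colouring of the integers above
\(1\), and Bloom \cite{bloom} found a solution in every set of positive
upper density.

We solve both equations at once under such restrictions. Take \(f(x)=x\)
and \(\alpha=1\). For every \(r\) there is a modulus \(M_*\) such that, in
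any \(r\)-colouring, \eqref{eq:system} has a monochromatic solution for all
large \(n\) that are squares modulo \(M_*\). Conversely, for every \(M\)
some finite colouring excludes all nonsquares modulo \(M\)
(Theorem~\ref{thm:colour}). If \(\cA\) has positive lower density, the
system is soluble for all large \(n\) in a residue class
(Theorem~\ref{thm:density}). Also \(\log G(n)\sim C\sqrt n\) with
\(C\approx1.75\), against \(\pi/\sqrt3\approx1.81\) for all partitions
into distinct parts (Theorem~\ref{thm:enumeration}).

The main result is Theorem~\ref{thm:llt}, which treats any finite
collection of sums \(\sum a^j\), with exponents of both signs, over an
arbitrary dense set \(A\subset[1,N]\). We discard at most
\(\varepsilon N\) elements. The vector of sums over a random subset of the
rest then obeys a Gaussian local limit law on the lattice that its terms
generate. In particular, every lattice point that is a combination of the
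terms with real weights bounded away from \(0\) and \(1\) is a subset sum.
The proof has two parts. A Laurent polynomial that is nearly integral on
most of the set is close to one that is exactly integral on most of it.
An extremal choice of the discarded elements makes the latter polynomials
few.

Graham's proof splits parts by identities, as does Alekseyev's for
\(f(x)=x^2\) \cite{alekseyev}. Such identities are not available in a general dense
set. Van Doorn \cite{van-doorn,van-doorn-comp} estimates Graham's threshold
and treats some special sets of parts. For general \(f\) and unrestricted
parts, existence was asked by Erd\H os and Graham \cite{erdos-graham}.
We understand that a solution has been announced
\cite[Problem~283]{erdos-problems}, and claim no priority for that case.
The typical reciprocal sum of a partition is studied in
\cite{kim-kim,bringmann-kim-kim,bridges}.
Conlon et al.\ \cite{conlon-et-al} and Liu and Sawhney \cite{liu-sawhney}
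count solutions of the first equation in \([1,N]\) by entropy, and we use
weights of the same kind. Our starting point was Raghava's enumeration of
partitions into fractions \cite{raghava}, which conditions a product
measure as in \cite{fristedt} and isolates the congruences at large primes.

The reduction of a Fourier estimate to divisibility in a short interval is
due to Croot and Bloom. Identifying the resulting multiples through their
common prime factors is an idea of Liu and Sawhney.
Lemma~\ref{lem:characters} is modelled on counting bounds for small cuts
and light codewords \cite{karger,khanna-et-al}.

The letters \(p,\ell\) denote primes. We write \(\|x\|\) for the distance
from \(x\) to \(\Z\), \(|\xi|\) for the maximum norm of a vector,
\(e(x)=e^{2\pi ix}\), and \(h(x)=-x\log x-(1-x)\log(1-x)\).
The real parameter \(N\) is large in terms of all fixed quantities.

\section{Large primes and the core of a dense set}\label{sec:core}

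Fix \(k\ge1\) and nonzero polynomials \(f_1,\ldots,f_s\in\Q[x]\) of
distinct degrees, all at most \(d\). Put \(D=k+s\) and
\[
 v_a=(a^{-k},\ldots,a^{-1},f_1(a),\ldots,f_s(a))\in\Q^D .
\]
All constants may depend on this choice. Let \(e_1,\ldots,e_D\) be the
degrees of the coordinates, starting with \(e_1=-k\), and let \(T_N\) be
the diagonal matrix with entries \(N^{-e_i}\).
For a finite set \(B\) of positive integers, let \(\Gamma(B)\) be the group
generated by the \(v_a\), \(a\in B\). If \(\theta\ne0\), then
\(\theta\cdot v_a=0\) for at most \(k+d\) values of \(a\). Hence
\(\Gamma(B)\) is a lattice of rank \(D\) whenever \(|B|>k+d\).
Its covolume is denoted by \(\det\Gamma(B)\).

Fix \(0<2\varepsilon\le\nu\le1/2\). A set of integers \(A\) is
\emph{\(\nu\)-dense at scale \(N\)} if \(A\subset[\nu N,N]\) and
\(|A|\ge\nu N\). Put
\begin{equation}\label{eq:parameters}
 \eta=\varepsilon/20,\qquad \tau=\eta/(16k),\qquad
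 R=N^{\eta/2},\qquad \delta=N^{-\eta/8}.
\end{equation}
In Sections~\ref{sec:core}--\ref{sec:llt}, constants may depend on
\(\nu,\varepsilon\) unless we say otherwise, but never on \(A\).

\begin{lemma}\label{lem:sieve}
Let \(\cU\subset[1,U]\) contain at least \(\rho U\) integers. Let \(\cP\)
be a set of primes \(p\le U^{1/8}\), for each of which \(\cU\) misses at
least \(p/2\) residue classes modulo \(p^2\). Then
\(\sum_{p\in\cP}1/p\ll1/\rho\), with an absolute constant.
In particular this applies to primes dividing no element of \(\cU\).
\end{lemma}
\begin{proof}
Choose \(\lceil p/2\rceil\) missed classes for each \(p\in\cP\), and put
\(L=\sum_{p\in\cP}\lceil p/2\rceil/p^2\). Let \(Z(u)\) count the primes
for which \(u\) lies in a chosen class. The Chinese remainder theorem gives
\[
 \sum_{u\le U}(Z(u)-L)^2\le UL+O\Bigl(\sum_{p,\ell\in\cP}p\ell\Bigr)
 =UL+O(U^{1/2}).
\]
Since \(Z=0\) on \(\cU\), we have \(\rho L^2\le L+O(1)\).
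Finally \(\sum_{p\in\cP}1/p\le2L\).
\end{proof}

\begin{proposition}\label{prop:core}
There are \(\rho,\sigma_0>0\), depending only on \(\varepsilon,k\), such
that every \(\nu\)-dense set \(A\) at a large scale \(N\) has a subset
\(A'\) with \(|A\setminus A'|\le\varepsilon N\) and the following
properties, where \(\Gamma=\Gamma(A')\).
\begin{enumerate}
\item[(i)] \(A'\) is a disjoint union of sets \(m\cU_m\), called fibres,
with distinct positive integers \(m\). With \(U_m=N/m\),
\[
 N^{\sigma_0}\le U_m\le N^\tau,\qquad
 \cU_m\subset[\nu U_m,U_m]\cap\Z,\qquad |\cU_m|\ge\rho U_m .
\]
\item[(ii)] If \(W\subset A'\) and \(\Gamma(A'\setminus W)\) has rank
\(D\), then \(R\log[\Gamma:\Gamma(A'\setminus W)]\le|W|\).
\item[(iii)] \(|\log\det\Gamma|\ll N^{1-\eta}\).
\end{enumerate}
\end{proposition}

\begin{proof}
Put \(\sigma=\varepsilon\tau/50\) and \(\rho=\varepsilon\sigma/20\).
Factor each \(a\) as \(mu\), where the prime factors of \(u\) are at most
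\(N^\sigma\) and those of \(m\) exceed \(N^\sigma\).
Let \(A_0\) consist of the \(a\in A\) that have no prime factor above
\(N^{1-\eta}\) and satisfy \(N^{\sigma_0}\le u\le N^{\tau/2}\).

Each of these three conditions excludes at most \(\varepsilon N/10\)
integers. For the first, Mertens' estimate gives the bound \(2\eta N\).
The inequality
\[
 \sum_{a\le N}\log u\le N\sum_{p\le N^\sigma}\frac{\log p}{p-1}
 \le2\sigma N\log N
\]
shows that \(u>N^{\tau/2}\) for at most \(4\sigma N/\tau\) integers.
If \(u<N^{\sigma_0}\), then \(a\) has no prime factor in
\((N^{\sigma_0},N^\sigma]\), and Lemma~\ref{lem:sieve} gives the bound
when \(\sigma_0/\sigma\) is small enough.
For \(a\in A_0\), the number \(N/m=uN/a\) lies in \([N^{\sigma_0},N^\tau]\).

Chebyshev's bound gives
\(\log\lcm(A_0)\le\pi(N^{1-\eta})\log N\ll N^{1-\eta}\), where \(\pi\)
counts primes. A fixed multiple of \(\lcm(A_0)^k\) clears all denominators in
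\(\Gamma(A_0)\), and each \(v_a\) has size \(N^{O(1)}\). Therefore
\(|\log\det\Gamma(B)|\ll N^{1-\eta}\) for every \(B\subset A_0\) with
\(\Gamma(B)\) of rank \(D\). Among these sets let \(A'\) maximize
\[
 \Phi(B)=|B|+R\log\det\Gamma(B)
   -\rho\sum_{m\text{ occurring in }B}\frac Nm .
\]
Property (iii) holds. The subtracted term is at most
\(\rho N\prod_{N^\sigma<p\le N}(1-1/p)^{-1}\le2\rho N/\sigma
=\varepsilon N/10\). Thus \(\Phi(A')\ge\Phi(A_0)\) gives
\(|A'|\ge|A_0|-\varepsilon N/10-O(N^{1-\eta/2})\), and so
\(|A\setminus A'|\le\varepsilon N\).

Deleting all elements with a given \(m\) preserves the rank, as there are
at most \(N^\tau\) of them, and does not decrease the covolume.
If there were fewer than \(\rho N/m\), it would increase \(\Phi\).
This proves (i). The inequality \(\Phi(A'\setminus W)\le\Phi(A')\)
gives (ii).
\end{proof}

We call \(A'\) a \emph{core} of \(A\). It has at least \(\nu N/2\)
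elements. Let \(\Gamma^*\) be the dual lattice of \(\Gamma\), and for
\(\theta\in\R^D/\Gamma^*\) put
\[
 \wt(\theta)=\#\{a\in A':\theta\cdot v_a\notin\Z\}.
\]

\begin{lemma}\label{lem:characters}
If \(\theta\notin\Gamma^*\) and \(\wt(\theta)\le|A'|/2\), then
\(\wt(\theta)\ge R\log2\). For \(R\log2\le w\le|A'|/2\), at most
\(\exp(O(w\log^2N/R))\) classes \(\theta\) have \(\wt(\theta)\le w\).
\end{lemma}
\begin{proof}
Suppose \(\wt(\theta)\le|A'|/2\). The vectors \(v_a\) on which \(\theta\)
is integral generate a sublattice of rank \(D\). It is proper if
\(\theta\notin\Gamma^*\), and (ii) gives the first assertion.
Express any \(v_a\) through \(D\) independent vectors of this kind.
Cramer's rule shows that \(\theta\cdot v_a\) is rational with denominator
\(N^{O(1)}\). Thus these values modulo \(1\) lie in a fixed set of size
\(N^{O(1)}\), and the family \(\mathcal F\) of classes to be counted is finite.

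Fix \(B_0\subset A'\) of size \(D\) with independent vectors.
Draw \(a_1,a_2,\ldots\) independently and uniformly from \(A'\), and put
\(\Lambda_t=\Gamma(B_0\cup\{a_1,\ldots,a_t\})\) and
\(I=\lfloor\log_2[\Gamma:\Lambda_t]\rfloor\).
Apply (ii) to \(W=\{a\in A':v_a\notin\Lambda_t\}\) to get
\(|W|\ge RI\log2\). In particular \(I\le N\). A draw from \(W\) at least
halves the index and so lowers \(I\). The expected time to reach \(\Gamma\)
is therefore at most
\[
 \sum_{1\le I\le N}\frac{|A'|}{RI\log2}\le\frac{2|A'|\log N}{R}.
\]
Make \(\lceil8|A'|\log N/R\rceil\) draws. By Markov's inequality they
generate \(\Gamma\), together with \(B_0\), with probability at least
\(3/4\). For each \(\theta\in\mathcal F\), with probability at least
\(3/4\) at most \(36w\log N/R\) draws have \(\theta\cdot v_{a_t}\notin\Z\).

Hence one sequence of draws has both properties for at least half of
\(\mathcal F\). Each class in this half is determined by its nonzero values
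modulo \(1\) on the generators. These form a list of at most
\(D+36w\log N/R\) pairs of an element and a value, with \(N^{O(1)}\)
choices for each pair.
\end{proof}

\section{An inverse theorem for one frequency}\label{sec:inverse}

We use the following form of Weyl's inequality.

\begin{lemma}\label{lem:recurrence}
For every \(K\) there is \(C\) with the following property. Let
\(0<\rho<1/2\), \(X\ge\rho^{-C}\) and \(0<\zeta\le\rho/4\). Suppose
\(g(x)=\sum_{i=0}^Kg_ix^i\in\R[x]\) satisfies \(\|g(x)\|\le\zeta\) for at
least \(\rho X\) integers \(x\in[1,X]\). Then some integer
\(1\le q\le\rho^{-C}\) has \(\|qg_i\|\le\rho^{-C}\zeta X^{-i}\) for
\(0\le i\le K\).
\end{lemma}
\begin{proof}
For \(i\ge1\) and coefficients in the basis \(\binom xi\), this is
\cite[Lemma~4.5]{green-tao}. Multiplying \(q\) by \(K!\) gives it for
monomials. For \(i=0\), evaluate \(qg\) at one of the given integers.
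\end{proof}

For a core \(A'\) and \(\theta\in\R^D\) put
\[
 b(\theta)=\#\{a\in A':\|\theta\cdot v_a\|>\delta\},\qquad
 \fB=\{T_N\xi:|\xi|\le N^{-\eta/16}\}.
\]

\begin{proposition}\label{prop:inverse}
If \(b(\theta)\le|A'|/4\), there is \(\theta'\in\R^D\) with
\(\theta-\theta'\in\fB\) and \(\wt(\theta')\le2b(\theta)\).
\end{proposition}

\begin{proof}
Write \(\psi(x)=\theta\cdot v_x=\sum_{j=-k}^d\psi_jx^j\).
Put \(\cU_m^*=\{u\in\cU_m:\|\psi(mu)\|\le\delta\}\), and call \(m\) good
if \(|\cU_m^*|\ge|\cU_m|/2\). Let \(A''\) be the union of the sets
\(m\cU_m^*\) over good \(m\). Counting in each fibre gives
\(|A'\setminus A''|\le2b(\theta)\), so \(|A''|\ge\nu N/4\).
We find \(\theta'\) that is integral at \(v_a\) for all \(a\in A''\).

Let \(m\) be good and \(U=U_m\). On \(\cU_m^*\), the polynomial
\(u^k\psi(mu)\) in \(u\) is within \(\delta U^k\le N^{-\eta/16}\) of an
integer. Apply Lemma~\ref{lem:recurrence} with density \(\rho/2\), and let
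\(q_0=O(1)\) be a common multiple of all possible values of \(q\).
There are integers \(w_j(m)\) with
\begin{equation}\label{eq:fibre}
 |q_0\psi_jm^j-w_j(m)|\ll\delta U^{-j}\qquad(-k\le j\le d).
\end{equation}

We first treat the negative powers. For \(u\in\cU_m^*\) we have
\(u\asymp U\), so \eqref{eq:fibre} gives
\(q_0\psi(mu)=\sum_jw_j(m)u^j+O(\delta)\). The terms with \(j<0\)
therefore have sum within \(O(\delta)\) of an integer. This sum lies in
\(u^{-k}\Z\) and \(\delta u^k=o(1)\). Hence
\begin{equation}\label{eq:exact}
 \sum_{j=1}^kw_{-j}(m)u^{-j}\in\Z\qquad(u\in\cU_m^*).
\end{equation}

Suppose that \(2k\le p\le U^{1/8}\) and that \(p\) does not divide all of
\(w_{-1}(m),\ldots,w_{-k}(m)\). Let \(i\) be least such that all
\(p^{i-j}w_{-j}(m)\) are integers. Then \(i\ge1\), and these integers are
not all divisible by \(p\). If \(u=pt\in\cU_m^*\) with \(p\nmid t\),
then \eqref{eq:exact} gives
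\[
 \sum_{j=1}^kp^{i-j}w_{-j}(m)\,t^{-j}\equiv0\pmod p .
\]
At most \(k-1\) nonzero classes \(t\) satisfy this. So \(\cU_m^*\) misses
at least \(p-k\ge p/2\) classes modulo \(p^2\).
By Lemma~\ref{lem:sieve}, such primes have reciprocal sum \(O(1)\).

Now let \(m,m'\) be good. The reciprocal sum of the primes in
\((\log^2N,N^{\sigma_0/8}]\) tends to infinity. Those dividing all
\(w_{-j}(m)\) and all \(w_{-j}(m')\), \(1\le j\le k\), thus have reciprocal
sum at least \(1\), and there are at least \(\log^2N\) of them.
By \eqref{eq:fibre}, the integers \(m^jw_{-j}(m)\) and
\(m'^jw_{-j}(m')\) both equal \(q_0\psi_{-j}+O(\delta N^j)\).
Their difference is at most \(N^k\) in size and has at least \(\log^2N\)
prime divisors, so it is zero. Denote their common value by
\(q_0\psi'_{-j}\). With \eqref{eq:exact} we obtain
\begin{equation}\label{eq:negative}
 |\psi_{-j}-\psi'_{-j}|\ll\delta N^j,\qquad
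 q_0\sum_{j=1}^k\psi'_{-j}a^{-j}\in\Z\quad(a\in A'').
\end{equation}

We turn to the other powers. The fibre at \(m\) has at most \(N/m\)
elements, so the good \(m\) have reciprocal sum at least \(\nu/4\).
Some interval \((X/2,X]\) with \(N^{1-\tau}\le X\le N\) therefore contains
\(\gg X/\log N\) of them. For these, \eqref{eq:fibre} gives
\(\|q_0\psi_jm^j\|\ll\delta(X/N)^j\). For \(1\le j\le d\), a second
application of Lemma~\ref{lem:recurrence} gives \(q_j\le(\log N)^{O(1)}\)
with \(\|q_jq_0\psi_j\|\le\delta N^{-j}(\log N)^{O(1)}\).
Also \(\|q_0\psi_0\|\ll\delta\). With \(q=q_0q_1\cdots q_d\), we can thus
choose \(\psi'_0,\ldots,\psi'_d\in q^{-1}\Z\) so that
\begin{equation}\label{eq:close}
 |\psi_j-\psi'_j|\le\delta N^{-j}(\log N)^{O(1)}\qquad(-k\le j\le d).
\end{equation}

The span of \(f_1,\ldots,f_s\) is defined by fixed integer linear forms in
the coefficients. Each vanishes at \((\psi_0,\ldots,\psi_d)\). Its value
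at \((\psi'_0,\ldots,\psi'_d)\) lies in \(q^{-1}\Z\) and is \(o(1/q)\), so
is zero. Hence \(\sum_j\psi'_jx^j=\theta'\cdot v_x\) for some \(\theta'\).
The coordinates of \(v_x\) have distinct degrees. Solving for
\(\theta-\theta'\) from the highest degree downwards, \eqref{eq:close}
gives \(|\theta_i-\theta_i'|\le\delta N^{-e_i}(\log N)^{O(1)}\), and so
\(\theta-\theta'\in\fB\).
For \(a\in A''\), the number \(\theta'\cdot v_a\) lies in \(q^{-1}\Z\) by
\eqref{eq:negative}. By \eqref{eq:close} and \(\|\psi(a)\|\le\delta\),
it is within \(o(1/q)\) of an integer. It is therefore an integer.
\end{proof}

\section{The local limit theorem}\label{sec:llt}

\begin{theorem}\label{thm:llt}
Fix \(0<2\varepsilon\le\nu\le1/2\) and \(0<\omega\le1/2\). Let \(A\) be
\(\nu\)-dense at scale \(N\), and let \(A'\) be a core, so that
\(|A\setminus A'|\le\varepsilon N\). Let \(X_a\in\{0,1\}\), \(a\in A'\),
be independent, with all but at most \(D\) of their means in
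\([\omega,1-\omega]\). Let \(S=\sum_{a\in A'}X_av_a\) have mean \(\bar S\)
and covariance matrix \(V\). Then, uniformly in \(A\), the means and
\(\gamma\in\Gamma(A')\),
\begin{equation}\label{eq:llt}
 \Pp(S=\gamma)=\frac{\det\Gamma(A')}{(2\pi)^{D/2}\sqrt{\det V}}
 \left(e^{-\frac12(\gamma-\bar S)\cdot V^{-1}(\gamma-\bar S)}
       +O(N^{-1/5})\right).
\end{equation}
\end{theorem}

\begin{proof}
Put \(y_a=T_Nv_a\). Then \(y_a=y(a/N)+O(1/N)\), where the coordinates of
\(y(t)\) are fixed nonzero multiples of \(t^{e_i}\). By compactness there
is \(c>0\), depending on \(\nu\), such that
\(\{t\in[\nu,1]:|\xi\cdot y(t)|\le c\}\) has measure at most \(\nu/8\)
whenever \(|\xi|=1\). This set is a union of \(O(1)\) intervals, and
\(|A'|\ge\nu N/2\). Hence
\begin{equation}\label{eq:gram}
 |y_a|\ll1,\qquad\sum_{a\in A'}(\xi\cdot y_a)^2\asymp N|\xi|^2,
\end{equation}
with constants independent of \(\varepsilon\). Omitting \(D\) terms does
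not affect this. All eigenvalues of \(T_NVT_N\) are therefore
\(\asymp N\), and \(|\log\det V|\ll\log N\).

Put \(\varphi(\theta)=\Ee\,e(\theta\cdot S)\). Fourier inversion on
\(\Gamma=\Gamma(A')\) gives
\[
 \Pp(S=\gamma)=\det\Gamma\int_{\R^D/\Gamma^*}
       \varphi(\theta)e(-\theta\cdot\gamma)\,d\theta .
\]
From \(|1-x+xe(t)|^2=1-4x(1-x)\sin^2\pi t\) we obtain, for some \(c_1>0\),
\begin{equation}\label{eq:decay}
 |\varphi(\theta)|\ll\exp\Bigl(-c_1\sum_{a\in A'}\|\theta\cdot v_a\|^2\Bigr)
 \le\exp\bigl(-c_1N^{-\eta/4}b(\theta)\bigr).
\end{equation}

The torus has volume \(\exp(O(N^{1-\eta}))\) by (iii). So the frequencies
with \(b(\theta)>|A'|/4\) contribute \(O(\exp(-c_2N^{1-\eta/4}))\) to the
integral. Let \(\theta\) be any other frequency outside \(\Gamma^*+\fB\).
By Proposition~\ref{prop:inverse}, it lies in \(\theta'+\fB\) for some
\(\theta'\notin\Gamma^*\) of weight \(w\le2b(\theta)\le|A'|/2\).
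By Lemma~\ref{lem:characters} and \eqref{eq:decay}, these frequencies
contribute
\[
 \ll\vol(\fB)\sum_{w\ge R\log2}
 \exp\bigl(O(wN^{-\eta/2}\log^2N)-\tfrac12c_1wN^{-\eta/4}\bigr)
 \ll\exp(-c_3N^{\eta/4}).
\]
Both contributions are \(O(N^{-1/5}/\sqrt{\det V})\).

For \(\theta=T_N\xi\in2\fB\) we have \(\theta\cdot v_a=\xi\cdot y_a=o(1)\).
Thus \(2\fB\cap\Gamma^*=\{0\}\), and \(\fB\) embeds in the torus.
On \(\fB\), \eqref{eq:gram} and \eqref{eq:decay} give
\(|\varphi(\theta)|\ll e^{-c_4N|\xi|^2}\), which disposes of
\(|\xi|>N^{-2/5}\). For \(|\xi|\le N^{-2/5}\), Taylor expansion gives
\[
 \varphi(\theta)=\exp\bigl(2\pi i\,\theta\cdot\bar S
      -2\pi^2\theta\cdot V\theta\bigr)\bigl(1+O(N^{-1/5})\bigr).
\]
Extending the Gaussian integral to \(\R^D\) proves \eqref{eq:llt}.
\end{proof}

\begin{corollary}[Local--global principle]\label{cor:count}
There is \(c=c(\nu,\omega)>0\), independent of \(\varepsilon\), with the
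following property. Let \(A'\) be a core at a large scale \(N\), and let
\(x_a\in[\omega,1-\omega]\) for \(a\in A'\). Suppose that
\[
 \gamma\in\Gamma(A'),\qquad
 \Delta:=\frac1N\Bigl|T_N\Bigl(\gamma-\sum_{a\in A'}x_av_a\Bigr)\Bigr|\le c .
\]
Then there are sets \(B\subset A'\) with \(\sum_{a\in B}v_a=\gamma\), and
their number is at least
\[
 \exp\Bigl(\sum_{a\in A'}h(x_a)-\Delta N/c-2N^{1-\eta/4}\Bigr).
\]
\end{corollary}
\begin{proof}
Let \(Y=\sum_{a\in A'}y_ay_a^{\mathsf T}\) and
\(x'_a=x_a+y_a\cdot Y^{-1}T_N(\gamma-\sum_bx_bv_b)\).
Then \(\sum_ax'_av_a=\gamma\), and \eqref{eq:gram} gives
\(|x'_a-x_a|\ll_\nu\Delta\). For small \(c\) we have
\(x'_a\in[\omega/2,1-\omega/2]\), and \(H'=\sum_ah(x'_a)\) is at least
\(\sum_ah(x_a)-\Delta N/c\).

With means \(x'_a\), Theorem~\ref{thm:llt} and (iii) give
\(\Pp(S=\gamma)\ge\exp(-O(N^{1-\eta}))\). Minus the logarithm of the
probability of the outcome \((X_a)\) is a sum of bounded independent terms
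with mean \(H'\). By Hoeffding's inequality \cite{hoeffding}, the outcomes
of individual probability above \(\exp(-H'+N^{1-\eta/4})\) have total
probability at most \(\exp(-c'N^{1-\eta/2})\). The other outcomes thus
carry at least half of \(\Pp(S=\gamma)\). Divide by the bound for their
individual probabilities.
\end{proof}

\begin{corollary}\label{cor:split}
Fix \(k\ge1\) and \(0<\zeta<1\). For large \(N\), every set of integers
\(A\subset[1,N]\) contains disjoint sets \(B,B'\) with
\(|A\setminus(B\cup B')|\le\zeta N\) and
\[
 \sum_{a\in B}a^j=\sum_{a\in B'}a^j\qquad(-k\le j\le k).
\]
\end{corollary}
\begin{proof}
Take \(\nu=2\varepsilon=\zeta/2\) and \(v_a=(a^j)_{|j|\le k}\).
If \(A\cap[\nu N,N]\) is not \(\nu\)-dense, take both sets empty.
Otherwise let \(A'\) be a core. The \(v_a\) span \(\Gamma/2\Gamma\), so
some \(W\subset A'\) with \(|W|\le D\) has
\(\sum_{a\in A'\setminus W}v_a\in2\Gamma\). Give \(X_a\) mean \(0\) on
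\(W\) and \(1/2\) elsewhere. Then \(\bar S\in\Gamma\), and
\(\Pp(S=\bar S)>0\) by \eqref{eq:llt}. Take such an outcome and its
complement in \(A'\setminus W\).
\end{proof}

\begin{remark}
Some elements must be discarded. Let \(v_a=1/a\), and suppose \(A\)
contains a prime \(p>N/2\). Modulo the rationals with denominator prime
to \(p\), the group \(\Gamma(A)\) has \(p\) classes. Subset sums reach only
two of them.
\end{remark}

\section{Asymptotic enumeration}\label{sec:enumeration}

From now on \(v_a=(1/a,f(a))\), with \(f\) as in the introduction.
The quantity \(\Delta\) in Corollary~\ref{cor:count} is then the larger of
the error in the reciprocal sum and \(N^{-d-1}\) times the error in the
sum of \(f\). For \(\alpha,\kappa>0\) put
\[
 H(\lambda,\mu)=\alpha\lambda+\mu
    +\kappa\int_0^\infty\log\bigl(1+e^{-\lambda/t-\mu t^d}\bigr)\,dt .
\]
This function is strictly convex on \(\lambda\ge0\), \(\mu>0\). It tends
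to infinity as \(\lambda+\mu\to\infty\) or \(\mu\downarrow0\), and its
\(\lambda\)-derivative is \(-\infty\) at \(\lambda=0\). It therefore has a
unique minimizer, with \(\lambda,\mu>0\). Let \(H_*\) be the minimum and
put \(x(t)=(1+e^{\lambda/t+\mu t^d})^{-1}\) at the minimizer.
Stationarity gives the first two of the equations
\begin{equation}\label{eq:saddle}
 \kappa\int_0^\infty\frac{x(t)}t\,dt=\alpha,\qquad
 \kappa\int_0^\infty t^dx(t)\,dt=1,\qquad
 \kappa\int_0^\infty h(x(t))\,dt=H_*.
\end{equation}
The third follows from \(h(x)=\log(1+e^{-E})+Ex\) for \(x=(1+e^E)^{-1}\).

\begin{theorem}\label{thm:enumeration}
Suppose no prime divides all values of \(f\). Let \(\cA\) have natural
density \(\kappa\), and positive natural density in every residue class.
Fix a rational \(\alpha>0\) and put \(N=(n/c_f)^{1/(d+1)}\).
As \(n\to\infty\),
\[
 \log G_\cA(\alpha,n)=(H_*+o(1))N .
\]
If \(B\) is a uniformly chosen solution and \(g\) is continuous with
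compact support in \((0,\infty)\), then \(N^{-1}\sum_{a\in B}g(a/N)\)
converges in probability to \(\kappa\int_0^\infty g(t)x(t)\,dt\).
\end{theorem}

For Graham's partitions \(d=\alpha=\kappa=1\), and numerically
\(\lambda\approx0.132\), \(\mu\approx0.876\) and \(H_*\approx1.75\).

\subsection{The lattice for two equations}

\begin{lemma}\label{lem:lattice}
There are a positive integer \(M=M(\nu)\) and a constant \(C_0=C_0(\nu)\)
such that the following hold for every core \(A'\) at a large scale \(N\),
with \(\Gamma=\Gamma(A')\).
\begin{enumerate}
\item[(a)] \((0,M)\in\Gamma\), and \((1,af(a))\in\Gamma\) for all \(a\in A'\).
\item[(b)] \((M/\ell,0)\in\Gamma\) for all primes \(\ell\le N^{1/8}\)
outside a set of reciprocal sum at most \(C_0\).
\item[(c)] Suppose no prime divides all values of \(f\), and let \(b\ge1\)
be an integer. There is \(M'=M'(\nu,b)\) such that
\(\Gamma\supset b^{-1}\Z\times\Z\) whenever \(A'\) meets every residue
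class modulo \(M'\).
\end{enumerate}
None of \(M,C_0,M'\) depends on \(\varepsilon\).
\end{lemma}
\begin{proof}
Put \(F(x)=xf(x)\). Then \(av_a=(1,F(a))\), so \(\Gamma\) contains
\((0,F(a)-F(a'))\) for \(a,a'\in A'\). Since \(|A'|\ge\nu N/2\), there are
\(a_0<\cdots<a_{d+1}\) in \(A'\) with \(a_{d+1}-a_0\ll_\nu1\).
The divided difference of \(F-F(a_0)\) is
\[
 c_f=\sum_{i=0}^{d+1}\frac{F(a_i)-F(a_0)}{\prod_{j\ne i}(a_i-a_j)} .
\]
Thus \(q=c_f\prod_{i<j}(a_j-a_i)\) is a positive integer with
\((0,q)\in\Gamma\) and \(q\ll_\nu1\). Let \(M\) be a common multiple of
the possible values of \(q\). This proves (a).

If \(\ell\mid a\in A'\), then \((Ma/\ell)v_a\) has first coordinate
\(M/\ell\) and second coordinate divisible by \(M\).
So (b) follows from (a) and Lemma~\ref{lem:sieve}.

For (c), choose for each \(\ell\mid M\) an integer \(a_\ell\ge1\) with
\(\ell\nmid f(a_\ell)\), and put \(M'=b\,d!\prod_{\ell\mid M}\ell a_\ell\).
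Let \(Q=\lcm(A')\). Since \(A'\) contains a multiple of \(M'\), we have
\(M'\mid Q\). The first projection of \(\Gamma\) is \(Q^{-1}\Z\), so by (a)
the index of \(\Gamma\) in \(Q^{-1}\Z\times\Z\) divides \(M\).
Suppose \(\ell\) divides this index. Then a nonzero homomorphism
\((x,y)\mapsto t_1Qx+t_2y\bmod\ell\) vanishes on \(\Gamma\), and
\(\ell\nmid t_2\) because the first projection is onto.
Take \(a\in A'\) with \(a\equiv a_\ell\pmod{M'}\). It contains \(\ell\)
to the same power as \(a_\ell\), so \(\ell\mid Q/a\). Also
\(f(a)\equiv f(a_\ell)\pmod\ell\), since \(d!f\in\Z[x]\).
The homomorphism is then nonzero at \(v_a\), a contradiction.
Hence \(\Gamma=Q^{-1}\Z\times\Z\), and \(b\mid Q\).
\end{proof}

\subsection{Upper and lower estimates}

\begin{proof}[Proof of Theorem~\ref{thm:enumeration}]
Put \(E_a=\lambda N/a+\mu Nf(a)/n\), and include each \(a\in\cA\)
independently with probability \((1+e^{E_a})^{-1}\).
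Every solution of \eqref{eq:system} has the same probability
\begin{equation}\label{eq:boltzmann}
 e^{-(\alpha\lambda+\mu)N}\prod_{a\in\cA}(1+e^{-E_a})^{-1}
 =e^{-(H_*+o(1))N}.
\end{equation}
The last step is a Riemann sum, whose tails are controlled by
\(E_a\ge\mu(a/N)^d/2-o(1)\). This gives the upper bound.

For the lower bound fix \(\zeta>0\). There are \(0<t_0<1\), \(t_1>2\) and
a continuous \(\widetilde x:[t_0,t_1]\to(0,1)\) that satisfies the first
two equations in \eqref{eq:saddle} and has
\(\kappa\int h(\widetilde x)\ge H_*-\zeta\), all integrals being over
\([t_0,t_1]\). To construct it, restrict \(x\) to a long interval and add a
combination of \(\chi(t)/t\) and \(\chi(t)t^d\), where \(\chi\ge0\) is a
fixed nonzero continuous function supported in \([1,2]\). The two
coefficients solve a fixed nonsingular linear system, and tend to zero as
the interval exhausts \((0,\infty)\).

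The set \(A=\cA\cap[t_0N,t_1N]\) is \(\nu\)-dense at scale \(t_1N\), and
\(x_a=\widetilde x(a/N)\) lies in \([\omega,1-\omega]\), with \(\nu,\omega\)
depending on \(\zeta\). Let \(b\) be the denominator of \(\alpha\).
Each residue class modulo \(M'(\nu,b)\) contains \(\gg_\zeta N\) elements
of \(A\). For small \(\varepsilon\) a core \(A'\) meets every class, so
\((\alpha,n)\in\Gamma(A')\) by Lemma~\ref{lem:lattice}(c).
For \(\gamma=(\alpha,n)\), Riemann sums give
\[
 \Delta=O_\zeta(\varepsilon)+o(1),\qquad
 \sum_{a\in A'}h(x_a)\ge(H_*-\zeta-O_\zeta(\varepsilon)-o(1))N .
\]
Apply Corollary~\ref{cor:count}, and let \(n\to\infty\), then
\(\varepsilon\to0\), then \(\zeta\to0\).

By \eqref{eq:boltzmann}, the uniform law on solutions is the product law
conditioned on an event, and we have shown that this event has probability
\(e^{-o(N)}\). Under the product law, Hoeffding's inequality bounds any
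fixed deviation of \(N^{-1}\sum_{a\in B}g(a/N)\) from the stated limit by
\(e^{-cN}\). The last assertion follows.
\end{proof}

\section{Dense sets and colourings}\label{sec:ramsey}

\subsection{Combining several scales}

A dense set may have reciprocal sum far below \(1\) near
\(n^{1/(d+1)}\). We therefore take most of the reciprocal sum from
finitely many fixed scales, and almost all of \(n\) from one large scale.
Call \(N\) a \emph{\(\nu\)-dense scale} for \(\cA\) if
\(|\cA\cap[\nu N,N]|\ge\nu N\).

\begin{proposition}\label{prop:glue}
For \(0<\nu\le1/2\) and \(M=M(\nu)\) there is \(L_0(\nu)\) with the
following property. Let \(L\ge L_0(\nu)\), \(n_0\in\Z\) and \(\nu'>0\).
Suppose that \(\cA\) has arbitrarily large \(\nu\)-dense scales \(N\) with
\begin{equation}\label{eq:compatible}
 \#\{a\in\cA\cap[\nu N,N]:af(a)\equiv n_0\ (\mathrm{mod}\ M)\}\ge\nu'N .
\end{equation}
Then, for some \(c>0\), \(G_\cA(1,n)\ge\exp(cn^{1/(d+1)})\) for every
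sufficiently large \(n\equiv n_0\pmod M\) such that \(Ln^{1/(d+1)}\) is a
\(\nu\)-dense scale.
\end{proposition}

\begin{proof}
Take cores of the sets \(\cA\cap[\nu N,N]\) with
\(\varepsilon=\min(\nu,\nu')/2\). Every such core satisfies
\[
 \nu/2\le\sum_{a\in A'}1/a\le1/\nu,\qquad
 \sum_{a\in A'}f(a)\asymp_\nu N^{d+1}.
\]
We use constant weights \(x_a=x\) of two kinds. Put \(J=\lceil4/\nu\rceil\).
Any number in \([1/(2J),1/J]\) equals \(x\sum_{a\in A'}1/a\) for some
\(x\in[\nu/(2J),1/2]\). At the scale \(N=Ln^{1/(d+1)}\) we take instead
\(x=n/\sum_{a\in A'}f(a)\asymp_\nu L^{-d-1}\), and choose \(L_0\) so that
this is at most \(\nu/4\). By Corollary~\ref{cor:count} there is
\(0<c_1\le1/4\), depending on \(\nu,L\), such that for either kind of
weight and large \(N\), every \(\gamma\in\Gamma(A')\) with
\(\Delta\le c_1\) is the sum over at least \(e^{c_1N}\) subsets of \(A'\).

Fix a finite set \(\cP\) of primes above \(JM/c_1\) with reciprocal sum
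greater than \(2C_0\). Put \(\Lambda_\ell=(M/\ell)\Z\times M\Z\).
By the pigeonhole principle, we can fix disjoint cores \(A_1,\ldots,A_J\)
at large scales satisfying \eqref{eq:compatible}, for which
\[
 \cP'=\{\ell\in\cP:\Lambda_\ell\subset\Gamma(A_i)\}
\]
does not depend on \(i\). By Lemma~\ref{lem:lattice}, \(\cP'\) has
reciprocal sum greater than \(C_0\). Since \(\varepsilon<\nu'\), the core
\(A_1\) retains an element counted in \eqref{eq:compatible}.
Thus \((1,n_0)\in\Gamma(A_1)\).

Let \(\ell\in\cP'\) and \(\alpha\in(M/\ell)\Z\cap[0,1/2]\).
Choose \(\alpha_2,\ldots,\alpha_J\in(M/\ell)\Z\) within \(M/\ell\) of
\((1-\alpha)/J\), and put \(\alpha_1=1-\alpha-\alpha_2-\cdots-\alpha_J\).
Then \(\alpha_1\in1+(M/\ell)\Z\), and every \(\alpha_i\) is within \(c_1\)
of \((1-\alpha)/J\). On \(A_i\) take the weight \(x\) giving reciprocal sum
\((1-\alpha)/J\). Choose an integer \(n_i\) within \(M\) of
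\(x\sum_{a\in A_i}f(a)\), with \(n_1\equiv n_0\) and \(n_i\equiv0\pmod M\)
for \(i\ge2\). Each \((\alpha_i,n_i)\) lies in \(\Gamma(A_i)\) and has
\(\Delta\le c_1\), so it is the sum over a subset of \(A_i\).
The union \(B_{\ell,\alpha}\) of these subsets satisfies
\[
 \sum_{a\in B_{\ell,\alpha}}\frac1a=1-\alpha,\qquad
 \sum_{a\in B_{\ell,\alpha}}f(a)\equiv n_0\pmod M .
\]
These finitely many sets do not depend on \(n\).

Now let \(n\) be large and as in the statement. A core \(A'\) at scale
\(N=Ln^{1/(d+1)}\) is disjoint from \(A_1,\ldots,A_J\).
By Lemma~\ref{lem:lattice}, \(\Lambda_\ell\subset\Gamma(A')\) for some
\(\ell\in\cP'\). The weight of the second kind gives
\(\sum_{a\in A'}xv_a=(\alpha_0,n)\) with \(0<\alpha_0\le1/4\).
Choose \(\alpha\in(M/\ell)\Z\cap[\alpha_0,\alpha_0+c_1]\). The point
\[
 \gamma=\Bigl(\alpha,\ n-\sum_{a\in B_{\ell,\alpha}}f(a)\Bigr)
\]
lies in \(\Lambda_\ell\) and has \(\Delta\le c_1\). It is the sum over at
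least \(e^{c_1N}\) subsets of \(A'\), and adjoining \(B_{\ell,\alpha}\) to
any of them solves \eqref{eq:system} with reciprocal sum \(1\).
\end{proof}

\subsection{Positive density and finite colourings}

\begin{theorem}\label{thm:density}
Let \(\cA\) have lower density at least \(\kappa>0\). There is a modulus
\(M\), depending only on \(\kappa\) and \(f\), with the following property.
If \(\{a\in\cA:af(a)\equiv n_0\ (\mathrm{mod}\ M)\}\) has positive upper
density, then for some \(c>0\) and all large \(n\equiv n_0\pmod M\),
\[
 G_\cA(1,n)\ge\exp(cn^{1/(d+1)}).
\]
At least one class \(n_0\) satisfies the hypothesis.
\end{theorem}
\begin{proof}
Take \(\nu=\kappa/3\) and \(M=M(\nu)\). All large scales are \(\nu\)-dense.
A set of positive upper density has at least \(\nu'N\) elements in
\([N/2,N]\) for some \(\nu'>0\) and arbitrarily large \(N\).
So Proposition~\ref{prop:glue} applies. The last assertion holds because
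the \(M\) sets in question cover \(\cA\).
\end{proof}

A congruence condition cannot be avoided. For \(f(x)=x\) and odd parts,
\(a\equiv1/a\pmod8\) forces \(n\equiv1\pmod8\).
If \(\cA\) only has positive upper density, the hypothesis of
Proposition~\ref{prop:glue} still holds for some \(\nu,\nu',n_0\).
The set \(B_{\ell,0}\) in its proof then has reciprocal sum \(1\), which
recovers Bloom's density theorem.

\begin{theorem}\label{thm:colour}
Let \(f\in\Z[x]\) be nonconstant with positive leading coefficient, and let
\(r\ge1\). There is \(M_*=M_*(f,r)\) with the following property.
For every \(r\)-colouring of the positive integers, and every sufficiently
large \(n\) congruent modulo \(M_*\) to a value of \(xf(x)\), some
monochromatic finite set \(B\) satisfies
\begin{equation}\label{eq:mono}
 \sum_{a\in B}\frac1a=1,\qquad\sum_{a\in B}f(a)=n .
\end{equation}
Conversely, suppose \(f(0)=0\), let \(M\ge1\), and colour by residues
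modulo \(M^2\). Then \eqref{eq:mono} has a monochromatic solution only if
\(n\) is congruent modulo \(M\) to a value of \(xf(x)\).

In particular, in every finite colouring each sufficiently large square is
a sum of distinct integers of one colour whose reciprocals sum to \(1\).
\end{theorem}

\begin{proof}
Put \(M_0=1\), and define successively
\[
 \nu_i=\frac1{4rM_i},\qquad M_{i+1}=M_i\,M(\nu_i).
\]
Let \(M_*=M_r\) and \(L=\max_{0\le i\le r}L_0(\nu_i)\).
Suppose the assertion fails for some colouring. Then there is an integer
\(t\) for which infinitely many positive \(n\equiv tf(t)\pmod{M_*}\) have
no monochromatic solution.

For a large such \(n\) put \(N=Ln^{1/(d+1)}\). For each \(0\le i\le r\),
some colour contains at least \(\nu_iN\) integers \(a\in[N/2,N]\) with
\(a\equiv t\pmod{M_i}\). Two indices \(i<j\) give the same colour.
Pass to infinitely many \(n\) for which \(i\), \(j\) and this colour class
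\(\cA\) are fixed. By the choice at \(i\), the corresponding scales \(N\)
are \(\nu_i\)-dense for \(\cA\). By the choice at \(j\) and
\(M(\nu_i)\mid M_j\), they satisfy \eqref{eq:compatible} with
\(\nu=\nu_i\), \(\nu'=\nu_j\) and \(n_0=tf(t)\).
Proposition~\ref{prop:glue} now gives solutions in \(\cA\) for all large
\(n\) in the sequence, a contradiction.

For the converse let \(B\) be a monochromatic solution and \(u\in B\).
Let \(\ell^e\) exactly divide \(M\). If \(\ell^e\mid u\), then \(\ell^e\)
divides every \(a\in B\), and \(n\equiv0\equiv uf(u)\pmod{\ell^e}\).
Otherwise \(a\equiv u\pmod{\ell^{2e}}\) gives \(u/a\equiv1\pmod{\ell^e}\)
in the \(\ell\)-adic integers. Hence \(u=\sum_{a\in B}u/a\equiv|B|\) and
\(n\equiv|B|f(u)\equiv uf(u)\pmod{\ell^e}\).
Thus \(n\equiv uf(u)\pmod M\).
\end{proof}

\begin{remark}
The threshold for \(n\) must depend on the colouring, even for \(r=2\) and
\(f(x)=x\). For an integer \(X\ge2\), give \([1,X]\) one colour and
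\((X,\infty)\) the other. The first class has total below \(X^2\).
A subset of the second with reciprocal sum \(1\) has more than \(X\)
elements, and so has total above \(X^2\).
\end{remark}

\section{A conjecture and further problems}\label{sec:problems}

Theorem~\ref{thm:enumeration} gives only the leading term of the logarithm,
because the core omits all integers with a very large prime factor.
For partitions into fractions, large primes determine the next term
\cite{raghava}. Here we expect that integers with a prime factor above
\(N/(\log N)^{1+o(1)}\) contribute negligibly to the count. Their
proportion is asymptotic to \(\log\log N/\log N\). Lowering \(\kappa\) by
this amount, with \(N=\sqrt n\), suggests the following.

\begin{conjecture}
With \(\lambda,\mu,H_*\) taken at \(d=\alpha=\kappa=1\),
\[
 \log G(n)=H_*\sqrt n
   -\bigl(2(H_*-\lambda-\mu)+o(1)\bigr)\frac{\sqrt n\log\log n}{\log n}.
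\]
\end{conjecture}

We also leave three questions.
\begin{enumerate}
\item What is the least admissible \(M_*\) in Theorem~\ref{thm:colour} for
\(f(x)=x\) and two colours?
\item Does Theorem~\ref{thm:llt} hold with several poles, for instance for
\(v_a=(1/a,1/(a+1))\)? Our fibres are adapted to a single pole.
\item How fast may the density of \(A\) tend to zero in
Theorem~\ref{thm:llt}?
\end{enumerate}

\end{document}
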